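\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\av}{av}

\title{Large planar patterns in every set of almost full measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
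We show that the uniform version of the Erd\H{o}s similarity conjecture for affine copies is false in the plane. For every neighbourhood $\mathcal U$ of the identity matrix there are $\varepsilon>0$ and arbitrarily large finite sets $F\subseteq\R^2$ such that no open set of measure less than $\varepsilon$ meets all the copies $x+MF$ with $x\in[0,1]^2$ and $M\in\mathcal U$. The sets are explicit, and they satisfy a Bourgain-type maximal inequality with a constant independent of their size.

The copy is found by choosing the digits of $M$ so that a certain potential stays bounded. We do not obtain an infinite universal set, and we leave the case of the real line open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set $A\subseteq\R^d$ is called \emph{universal} if every set of positive Lebesgue measure contains an affine copy $x+MA$, where $M$ is invertible. Finite sets are universal by the density theorem, and Erd\H{o}s \cite{Er} conjectured that on the line there are no others. Non-universality was proved for slowly decreasing sequences by Falconer \cite{Fa} and Eigen \cite{Ei}, for sums of three infinite sets by Bourgain \cite{Bo}, and for sets with large well separated subsets by Kolountzakis \cite{Ko}. Recent preprints add geometric progressions \cite{OA,IY}, sequences with ratios bounded below \cite{JX} and perfect sets \cite{Ya}. See \cite{JLM} for a survey.

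The problem is really about finite sets, see \cite{Bo,HL,Ch}. Fix a compact neighbourhood $\mathcal U$ of the identity in $GL_d(\R)$, and let
\[h(A)=\inf\{|G| : G\text{ is open and meets }x+MA\text{ for all }x\in[0,1]^d,\ M\in\mathcal U\}.\]
If $h(A)=0$, then a countable union of affine images of such sets $G$ shows that $A$ is not universal. On the line the converse also holds \cite{Ch}. By compactness, $h(A)$ is the infimum of $h(F)$ over the finite sets $F\subseteq A$. Upper bounds for $h(F)$ under structural assumptions on $F$ can be found in \cite{Ko,Ch,MY}, while the trivial lower bound is $1/\#F$. A positive answer to the following uniform version of the problem would prove the conjecture in $\R^d$.

\begin{question}\label{q}
Does $h(F)$ tend to $0$ as $\#F\to\infty$, uniformly over the finite sets $F\subseteq\R^d$?
\end{question}

Our main result is that the answer is negative already in the plane.

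\begin{theorem}\label{t:main}
For every $d\ge2$ and every $\mathcal U$ there is $\varepsilon>0$ such that for every $N$ some $N$-element set $F\subseteq\R^2\times\{0\}^{d-2}$ satisfies $h(F)\ge\varepsilon$.
\end{theorem}

We will deduce it from a statement that makes sense for $d=1$ as well, where it concerns a three-parameter family of patterns on the line.

\begin{theorem}\label{t:general}
Let $d\ge1$ and let $Q_0$ be a translate of $[0,1]^d\times[0,1]^d$. There is $\varepsilon>0$ with the following property. Given $N$, take an integer $R\ge R(N)$ and then an integer $W\ge W(N,R)$, and let $r_n=2^{-WR^n}$. If $E\subseteq\T^d$ is closed and $|E|\ge1-\varepsilon$, then the set of $x\in\T^d$ for which
\[\exists (u,v)\in Q_0\quad \forall n\in\{1,\dots,N\}\colon\quad x+r_n(u+4^{-n}v)\in E\]
has measure at least $\frac12$.
\end{theorem}

Bourgain \cite{Bo} characterized universality on the line by an inf-sup inequality. Our sets satisfy an inequality of the same kind.

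\begin{corollary}\label{c:max}
The sets in Theorem \ref{t:main} can be chosen so that for every continuous $f$ on $\T^d$
\[\int\min_{M\in\mathcal U}\max_{a\in F}|f(x+Ma)|\,dx\le\frac2\varepsilon\int|f|.\]
\end{corollary}

These results fall short of disproving the conjecture itself, since our sets for different values of $N$ are not nested. See Section \ref{sec:open}.

We choose $(u,v)$ in blocks of $W$ binary digits, as is usual for lacunary sequences (compare \cite{PS}). Because of the factors $r_n$, different points reach a given scale of $E$ at different times, so they seldom need to be steered at the same time. The difficulty is that the relevant scale may depend on the position in $E$. Steering one point could then drive two others into positions where they will compete later. We therefore keep a forecast of all future steering, and treat changes of the forecast as activity that must itself be forecast.

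Sections \ref{sec:adm} and \ref{sec:step} analyse one step in an idealized model. We construct the forecast in Section \ref{sec:forecast} and show in Section \ref{sec:rare} that it predicts few coincidences. Section \ref{sec:proof} contains the proofs of the main results.

\section{Preliminaries}

Constants implied by $\lesssim$ depend only on $d$ and $Q_0$, unless a subscript indicates otherwise. For $e\in[0,\infty)^N$ let $\sigma_2(e)$ and $\sigma_3(e)$ be the elementary symmetric polynomials, and let
\[\cost(e)=\sigma_2(e)+\sigma_3(e)^{1/2},\qquad \psi(t)=\min(t^2,t^{5/3}).\]
In a \emph{random partition} each index independently joins one of two or three classes with equal probability. A sum over pairs or triples of distinct indices is a constant times the expected sum over those with one index in each class.

For a scalar or Hilbert space valued function $g$ on $\T^d$, let $g_l$ be the function of its averages on the dyadic cubes of \emph{level} $l$, that is, of side $2^{-l}$. If $|z|\lesssim1$ and $Ag(y)$ is the average of $g$ on $y+2^{-l}(z+[0,1]^d)$, then
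\begin{equation}\label{e:compare}
\|Ag-g_l\|_2\lesssim\sum_{l'}2^{-|l-l'|/2}\|g_{l'+1}-g_{l'}\|_2 .
\end{equation}
This is standard, see \cite{JKRW}. A layer with $l'<l$ contributes only near the boundaries of its cubes, and a layer with $l'\ge l$ only through the cubes meeting the boundary of the box.

We use two classical theorems. The Marcinkiewicz theorem \cite[Chapter IV]{St} implies that a multiplier on $\R^d\times\R^d$ with $|\partial_\xi^\alpha\partial_\eta^\beta m|\le C_{\alpha,\beta}|\xi|^{-|\alpha|}|\eta|^{-|\beta|}$ is bounded on $L^q$ for $1<q<\infty$. Secondly, a tight sequence of measurable maps $\zeta^W$ from a cube to a Polish space has a subsequence that \emph{generates a Young measure} $(\nu_\omega)$, see \cite{Va}. This means that $\int H(\omega,\zeta^W(\omega))\,d\omega\to\iint H(\omega,\cdot)\,d\nu_\omega\,d\omega$ for each bounded $H$ that is measurable in the first and continuous in the second variable. The corresponding Fatou inequality holds for non-negative lower semicontinuous integrands.

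\section{Admissible families}\label{sec:adm}

Within one block of digits our points will be pairwise independent, but triples need not be independent. The following property is our substitute.

\begin{definition}
The $\sigma$-algebras $\mathcal A_1,\dots,\mathcal A_N$ of a probability space are \emph{admissible} if they are pairwise independent and
\[\Big\|\sum x_i\Big\|_q\le C_q\Big\|\Big(\sum x_i^2\Big)^{1/2}\Big\|_q\qquad(q=2,4,8,\dots)\]
for all bounded real $\mathcal A_i$-measurable $x_i$ of mean zero. Here $C_q$ is the constant, depending only on $q$ and $d$, given by the next proof.
\end{definition}

The proof is the usual Littlewood--Paley argument for lacunary directions \cite{NSW}.

\begin{lemma}\label{l:young}
Let $\zeta_n^W$ $(n\le N)$ be sequences of maps on $[0,2]^d$ that generate Young measures. Assume that the maps $\omega=(u,v)\mapsto(\zeta_n^W(u+4^{-n}v))_{n\le N}$ on $[0,1]^{2d}$ generate $(\nu_\omega)$. Then for almost every $\omega$ the coordinate $\sigma$-algebras are admissible with respect to $\nu_\omega$.
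\end{lemma}

\begin{proof}
Take bounded continuous functions $H_n$. Let $g_n$ be $H_n(\zeta_n^W)$ minus its weak$^*$ limit, extended by zero, and let $G_n(u,v)=g_n(u+4^{-n}v)$. For $n\ne n'$ the product $G_nG_{n'}$ is a tensor product after a linear change of variables, so it tends weak$^*$ to $0$.

The part of $g_n$ with frequencies in a fixed ball tends to $0$ uniformly. Remove it for a large ball, and multiply $G_n$ by a Schwartz function $\phi$ with compactly supported Fourier transform. The result has spectrum in the cone $\{\frac23<4^n|\eta|/|\xi|<\frac32\}$. Let $m$ be smooth, supported in $(\frac12,2)$ and equal to $1$ on $[\frac23,\frac32]$. The multipliers $\sum\pm m(4^n|\eta|/|\xi|)$ satisfy the Marcinkiewicz condition uniformly. By Khintchine's inequality,
\[\Big\|\phi\sum G_n\Big\|_q\le C_q\Big\|\phi\Big(\sum G_n^2\Big)^{1/2}\Big\|_q+o(1).\]
By approximation in $L^q$, we may replace $\phi$ with the indicator of any subcube. Now let $W\to\infty$, apply the Lebesgue differentiation theorem, and let the $H_n$ run over a countable family that is dense in $L^q$ of every probability measure.
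\end{proof}

Until the end of Section \ref{sec:step} we fix an admissible family. Variables with index $i$ are $\mathcal A_i$-measurable and may take values in a Hilbert space. We write
\[[x]_I=\Big|\sum_{i\in I}x_i\Big|+\Big(\sum_{i\in I}|x_i|^2\Big)^{1/2}.\]
The defining inequality extends to vectors by applying a Gaussian linear functional. Applying it repeatedly, next to $|x_i|^2-\E|x_i|^2$ and so on, gives Rosenthal's inequality for variables of mean zero:
\begin{equation}\label{e:ros}
\|[x]_I\|_q\lesssim_q\Big(\sum_I\E|x_i|^2\Big)^{1/2}+\Big(\sum_I\E|x_i|^q\Big)^{1/q}.
\end{equation}
We say that $x$ has \emph{size at most $\lambda$} on $I$ if $\sum_I\E\psi(|x_i|/\lambda)\le1$ and $\sum_I|\E x_i|\le\lambda$.

\begin{lemma}\label{l:triple}
If $x,y,z$ have size at most $\lambda_1,\lambda_2,\lambda_3$ on the disjoint sets $I_1,I_2,I_3$, respectively, then $\E\big([x]_{I_1}[y]_{I_2}[z]_{I_3}\big)\lesssim\lambda_1\lambda_2\lambda_3$.
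\end{lemma}

\begin{proof}
We may assume that the sizes are $1$. Let $n_0=[x\one_{|x|\le1}]_{I_1}$, and for $a\ge1$ let $n_a$ be the number of $i\in I_1$ with $2^{a-1}<|x_i|\le2^a$. Define $n'_b$ and $n''_c$ from $y$ and $z$ in the same way. Then $[x]_{I_1}\lesssim\sum2^an_a$ and $\E n_a\lesssim2^{-5a/3}$. By \eqref{e:ros} all these variables have $L^q$ norm $O_q(1)$.

Consider $\E(n_an'_bn''_c)$, where by symmetry $a\ge b\ge c$. The event that some factor exceeds $2^{a/10}$ contributes $O(2^{-4a})$. If $b=0$, the rest is $O(2^{-5a/3+a/5})$. If $b\ge1$, then $\E(n_an_b')=\E n_a\E n_b'$ by pairwise independence, and the rest is $O(2^{-5(a+b)/3+a/10})$. In both cases $2^{a+b+c}\E(n_an'_bn''_c)\lesssim2^{-a/5}$, which is summable.
\end{proof}

Given variables $\zeta_i$, let $Z_k$ be $[\zeta]_I$, where $I$ omits the $k-1$ indices with the largest values of $|\zeta_i|$ at the given outcome. Clearly $Z_3\lesssim Z_2\lesssim Z_1$. Let
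\[\Xi=Z_1Z_2Z_3+\sum_{i\ne i'}|\zeta_i|^2|\zeta_{i'}|^2 .\]
If $a_1\ge a_2\ge a_3$ are the largest values, then $Z_1\lesssim a_1+Z_3$ and $Z_2\lesssim a_2+Z_3$. Hence
\begin{equation}\label{e:dich}
\text{either } Z_2\lesssim Z_3,\quad\text{or } Z_1\lesssim a_1\text{ and }Z_2\lesssim a_2 .
\end{equation}

\begin{lemma}\label{l:xi}
If $\E|\zeta_i|^2+|\E\zeta_i|\lesssim e_i$ and $\sum e_i\le1$, then $\E\Xi\lesssim\cost(e)$.
\end{lemma}

\begin{proof}
By pairwise independence and Lemma \ref{l:triple}, it is enough to check that at each outcome a random partition satisfies $[\zeta]_{I_1}[\zeta]_{I_2}[\zeta]_{I_3}\gtrsim Z_1Z_2Z_3$ with probability $\gtrsim1$. Condition on the three largest terms falling into $I_1,I_2,I_3$ in this order. This suffices if $a_3\gtrsim Z_3$.

Otherwise let $S$ be the sum and $s$ the $\ell^2$ norm of the terms defining $Z_3$. If $s\ge|S|/100$, then Chebyshev's inequality shows that with probability $\gtrsim1$ each class receives $\ell^2$ norm at least $s/2$. If $s<|S|/100$, it shows the same for the event that each class receives a part of $S$ of norm at least $|S|/6$. In both cases $[\zeta]_{I_k}\gtrsim a_k+Z_3$ for $k=1,2,3$.
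\end{proof}

\section{A single step}\label{sec:step}

Let $f_i\ge0$ satisfy $\E f_i=1$, let $\ell_i\ge0$, and let $U_i$ be vectors with $\ip{U_i}{U_{i'}}\ge0$ almost surely for $i\ne i'$. Put $\bar\ell_i=\E f_i\ell_i$, $\bar U_i=\E f_iU_i$ and
\[P(\ell,U)=\sum_i\ell_i+\sum_{i<i'}\ip{U_i}{U_{i'}},\qquad P=P(\ell,U),\qquad \bar P=P(\bar\ell,\bar U).\]
By pairwise independence, the inner products stay non-negative if some $U_i$ are replaced by $\bar U_i$. Under full independence $P$ would have mean $\bar P$ for the density $\prod f_i$. The next lemma says that admissibility is almost as good. A related use of fourth moments appears in \cite{AH}.

\begin{lemma}\label{l:step}
There is a constant $c_0>0$ such that the following holds. Assume that $\bar P\le1$, that
\[\E\psi(|f_i-1|)+\E f_i|U_i-\bar U_i|^2\le e_i,\]
and that $m=\sum e_i\le c_0$. Then the essential infimum of $P$ on $\{\prod f_i>0\}$ is at most $\bar P+O(\cost(e))$.
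\end{lemma}

\begin{proof}
Let $G_i=\ell_i+\ip{U_i}{\sum_{i'\ne i}\bar U_{i'}}\ge0$. Note that $\sum\E f_iG_i\le2$. With $s_i=G_i-\E f_iG_i$ and $x_i=U_i-\bar U_i$ we have
\[P-\bar P=\sum s_i+\sum_{i<i'}\ip{x_i}{x_{i'}}.\]

\textbf{Case 1:} $G_i\le1$ on $\{f_i>0\}$ for every $i$.

We may assume that $P\ge\bar P$ almost surely on $\{\prod f_i>0\}$. Let $A_i=\{|f_i-1|>\frac12\}$, $z_i=f_i\one_{A_i}$ and $g_i=f_i-1-z_i$. Let $s_i^\circ$ and $x_i^\circ$ agree with $s_i$ and $x_i$ off $A_i$ and vanish on $A_i$. Put
\[S=\sum s_i^\circ,\qquad Y=\sum_{i<i'}\ip{x_i^\circ}{x_{i'}^\circ},\qquad \Gamma=\sum g_i .\]
Each of $\PP(A_i)$, $\E z_i$, $|\E z_ix_i|$, $|\E f_ix_i^\circ|$ and $|\E x_i^\circ|$ is $O(e_i)$. In particular, Lemma \ref{l:xi} applies to $\zeta_i=(g_i,x_i^\circ)$.

Let $T=1+\Gamma$ if no $A_i$ occurs and $|\Gamma|\le\frac34$, and let $T=0$ otherwise. Let $\rho=T-1-\Gamma$. Where $T>0$ we have $S+Y=P-\bar P\ge0$. We will show that $J=\E T(S+Y)$ is $O(\cost(e))$. Consider
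\[J'=\sum_l\E z_l\Big(S+Y+s_l+\sum_{i\ne l}\ip{x_l}{x_i^\circ}\Big).\]
Where $z_l>0$ the bracket is at least $-\bar P\ge-1$, and it equals $P-\bar P\ge0$ unless another $A_i$ occurs. Therefore $J'\ge-O(\sigma_2(e))$.

Now expand $J+J'$, using $T+\sum z_l=1+\sum(f_l-1)+\rho$. Apart from the terms with $\rho$, those containing some $s_i$ add up to $\sum\E f_is_i=0$. The remaining terms with two distinct indices contribute $O(\sigma_2(e))$. Those with three contribute $O(\sigma_3(e)^{1/2})$, by a random partition and Lemma \ref{l:triple}. Thus
\begin{equation}\label{e:J}
J\le\E\rho(S+Y)+O(\cost(e)).
\end{equation}

We always have $|\rho|\lesssim1+Z_3$, and on $A_l$ we have $\rho=-\sum_{i\ne l}g_i$. If $Z_2\le\frac14$, then either $\rho=0$, or $A_l$ occurs for the index $l$ with the largest $|\zeta_l|$. So $|\rho|\lesssim Z_2$, and $\rho\ne0$ implies $Z_1\gtrsim1$. Also $|Y|\lesssim Z_1Z_2$. From \eqref{e:dich} we get
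\begin{equation}\label{e:pw}
\rho^2+|\rho Y|\lesssim\Xi,\qquad (1+Z_3)^3\one_{Z_2>1/100}\lesssim\Xi .
\end{equation}

Let $B_i=\{|\zeta_i|>\frac1{100}\}\supseteq A_i$, let $\mu_i$ be the mean of $s_i$ on the complement of $B_i$, and let
\[S'=\sum\mu_i+\sum(s_i-\mu_i)\one_{B_i^c},\qquad\sigma=\|S'\|_2 .\]
Then $S-S'=-\sum\mu_i\one_{A_i}+\sum(s_i-\mu_i)\one_{B_i\setminus A_i}$. By the formula for $\rho$ on $A_i$, the first sum contributes $O(\sigma_2(e))$ to $\E\rho S$. The second sum is $O(1+Z_3^2)$, and its product with $\rho$ vanishes unless $Z_2>\frac1{100}$. So \eqref{e:J} and \eqref{e:pw} yield
\begin{equation}\label{e:J2}
J\lesssim\cost(e)+\sigma\cost(e)^{1/2}.
\end{equation}

As $|s_i|\le1$ on $\{f_i>0\}$ and $\sum\E f_i|s_i|\le4$, we have $\sigma\lesssim1$, and \eqref{e:ros} gives $\E S'^4\lesssim\sigma^2$. Hence $\sigma^2\lesssim\E\min(S'^2,1)$. We estimate this expectation on three events that cover the space.
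\begin{itemize}
\item Suppose that no $B_i$ occurs and $Z_2\le\frac1{100}$. Then $T\ge\frac12$, $S'=S$ and $Y^2\lesssim\Xi$. So $\min(S'^2,1)\lesssim T(S+Y)+\Xi$.
\item If $Z_2>\frac1{100}$, then $1\lesssim\Xi$.
\item On $B_l$ the $l$th random term of $S'$ vanishes. Expanding the square and using Lemma \ref{l:triple} for the terms with three indices, we get $\sum_l\E\one_{B_l}S'^2\lesssim m^{1/2}\sigma^2$.
\end{itemize}
For small $c_0$ it follows that $\sigma^2\lesssim J+\cost(e)$, and then \eqref{e:J2} gives $J\lesssim\cost(e)$. The first of the three events has probability at least $\frac12$, which finishes this case.

\textbf{Case 2:} The general case.

Let $C$ be a large constant, $q_i=\E f_i\one_{G_i>C}$ and $q=\sum q_i\le2/C$. Replace $f_i$ by $f_i\one_{G_i\le C}/(1-q_i)$. The new value of $\bar P$ is at most
\[(1-q)^{-2}\Big(\bar P-\tfrac12\sum\E f_iG_i\one_{G_i>C}\Big)\le\bar P-\tfrac14Cq .\]
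The new $G_i$ are at most $2C$ on the new supports, and we can take the new $e_i$ to be $O(e_i+q_i)$. Apply Case 1 to $\ell_i/(2C)$ and $U_i/\sqrt{2C}$. For $P$ it gives an error $O(C\cost((e_i+q_i)_i))$, where the implied constant does not depend on $C$. For every $\theta\in(0,1)$,
\[\cost((e_i+q_i)_i)\lesssim\theta^{-1}\cost(e)+\big(\theta+\sqrt{m+q}\big)q .\]
If $\theta$, $c_0$ and $1/C$ are small enough, then the gain $Cq/4$ absorbs the last term.
\end{proof}

When $m$ is not small, we steer only one point and reweight the others.

\begin{lemma}\label{l:one}
Fix an index $o$ and assume that $f_o-1$ has size at most $\lambda$. Let $h_o=1$ and $h_i=\min(f_i,2)$ for $i\ne o$. Then
\[\E f_oP\big((h_i\ell_i)_i,(h_iU_i)_i\big)\le\bar P+O\Big(\lambda\sum_{i\ne o}\E|h_iU_i-\bar U_i|^2\Big).\]
\end{lemma}

\begin{proof}
Let $y_i=h_iU_i-\E h_iU_i$ for $i\ne o$. By pairwise independence and $h_i\le f_i$, the left side is at most $\bar P+\E(f_o-1)\sum\ip{y_i}{y_{i'}}$, where the sum is over $i<i'$ different from $o$. Apply a random partition and Lemma \ref{l:triple}.
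\end{proof}

\section{The forecast}\label{sec:forecast}

We use constants $K$ (large), $\eta$ (small), $\Lambda$ (large) and $\varepsilon$ (small). They are chosen in this order and do not depend on $N$. Let $E$ be a finite union of closed dyadic cubes with $|E|\ge1-\varepsilon$, and let $p_l=(\one_E)_l$. We write $\E_l$ for the conditional expectation, given the cube of level $l$, with respect to \emph{Lebesgue measure restricted to $E$}. Functions on $E$ are extended to $\T^d$ by zero.

The variable $t$ runs over $\{\eta2^h:h\in\Z\}$. Let
\begin{align*}
c_t&=Kt^{-1/4},& w_t&=Kt^{-3/8}&&(t\le\eta),\\
c_t&=c_\eta(t/\eta)^{-0.54},& w_t&=w_\eta(t/\eta)^{-0.52}&&(t>\eta).
\end{align*}
For small $\eta$ we have $\sum tw_t^2\le\frac18$ and $\sum(c_t/w_t)^2\le1$.

We define the \emph{activity} $\xi_k$ and the \emph{forecast} $V_k=(w_tX_{k,t})_t$ by downward recursion on $k\ge0$. They are zero when $kW$ exceeds the levels of the cubes of $E$. Given $V^{>k}=(V_{k'})_{k'>k}$, let
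\[\xi_k=\sum_{kW\le l<(k+2)W}\Big(\Lambda\big(p_l^{-0.9}-\E_lp_{l+1}^{-0.9}\big)+\big|\E_{l+1}V^{>k}-\E_lV^{>k}\big|^2\Big).\]
The terms are non-negative by the concavity of $s^{0.1}$. With $Y_l=\min(\E_l\xi_k,t)$, let
\[X_{k,t}=Y_{(k+1)W}+\sum_{kW\le l<(k+1)W}(Y_l-\E_lY_{l+1}).\]
This is a sum of non-negative adapted terms, and its tail from $l$ on has conditional expectation $Y_l\le t$. Therefore, for $kW\le l\le(k+1)W$,
\begin{equation}\label{e:X}
\E_lX_{k,t}\ge\min(\E_l\xi_k,t),\quad \E_{kW}X_{k,t}\le\E_{kW}\xi_k,\quad \E_{kW}X_{k,t}^2\le2t\,\E_{kW}\xi_k .
\end{equation}

\begin{lemma}\label{l:carleson}
If $l\le kW$, then $4\E_l|V^{\ge k}|^2\le\sum_{k'\ge k}\E_l\xi_{k'}\le4\Lambda(p_l^{-0.9}-1)$. In particular, $\int\sum_k\xi_k\lesssim\Lambda\varepsilon$, and the Lebesgue averages of $|V^{\ge k}|^2$ and $\sum_{k'\ge k}\xi_{k'}$ on cubes of level $l$ are at most $4\Lambda$.
\end{lemma}

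\begin{proof}
The first inequality follows from \eqref{e:X}. Each level occurs in at most two of the $\xi_{k'}$. So by telescoping and orthogonality the middle sum is at most $2\Lambda(p_l^{-0.9}-1)+2\E_l|V^{\ge k}|^2$, and the last term can be absorbed.
\end{proof}

The forecast dominates the quantities of Section \ref{sec:step}. To see this, let $kW\le l\le(k+1)W$ and $l\le l'\le(k+2)W$. Take a cube $D$ of level $l$ on which $p=p_l>0$, with normalized Lebesgue measure. Put $f=p_{l'}/p$, $U=\E_{l'}V^{>k}$, $\bar U=\E fU$ and
\begin{equation}\label{e:energy}
H=\E\min(|f-1|^2,|f-1|),\qquad \hat e=\Lambda p^{-0.9}H+\E f|U-\bar U|^2 .
\end{equation}
As $H\lesssim1-\E f^{0.1}$, we have $\hat e\lesssim\E_l\xi_k$. Hence there is a constant $C_1$ such that on $D$
\begin{equation}\label{e:dom}
\min(\hat e/C_1,t)\le\E_lX_{k,t}\quad\text{for all }t .
\end{equation}
Moreover, $f\le1/p$, $H\le2$ and $|\bar U|^2\le\Lambda p^{-0.9}$. These three bounds alone imply
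\begin{equation}\label{e:cons}
\begin{gathered}
\E\psi(|f-1|)\le p^{-2/3}H\le\hat e/\Lambda,\qquad \E|\min(f,2)U-\bar U|^2\lesssim\hat e,\\
f-1\text{ has size }O\big((\hat e/\Lambda)^{4/9}\big).
\end{gathered}
\end{equation}
For the last statement, the size is at most $\max(a^{1/2},a^{3/5})$ with $a=p^{-2/3}H$, and $a^{3/5}\lesssim(p^{-0.9}H)^{4/9}$.

Finally we need an elementary inequality. For $0\le\tau\le\eta$ let
\[\kappa(s)=\min\big(s\tau^{-1/4},\ s^{3/4},\ \eta^{3/4}(s/\eta)^{0.46}\big),\]
where the first term is omitted if $\tau=0$. If $\tau$ is $0$ or one of the values $t$, then $K\kappa(s)\lesssim\sum_{t\ge\tau}c_t\min(s,t)$. For a set $I$ containing all but at most two indices, let
\[\pay(e)=K^2\sum_{i<i'}\kappa(e_i)\kappa(e_{i'})+K\tau^{1/2}\sum_{i\in I}\min(e_i,\eta).\]

\begin{lemma}\label{l:pay}
Let $m=\sum e_i$, let $e_o$ be the largest term and let $m'=m-e_o$.
\begin{enumerate}
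\item[(i)] If $m\le\eta$, then $\cost(e)\lesssim\pay(e)/K$.
\item[(ii)] If $m>\eta$ and $\pay(e)\lesssim1$, then $(1+e_o^{4/9})m'\lesssim_\eta\pay(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0=\sum\kappa(e_i)$ and $k_1=k_0-\kappa(e_o)$. Then $K^2k_0k_1\le2\pay(e)$.

(i) Here $e_i\le\kappa(e_i)$, which deals with $\sigma_2$. Let $m''$ be the sum without the two largest terms, so that $\sigma_3\le mm'm''$ and $m''\le\sum_Ie_i$. We have $m\le k_0\tau^{1/4}+k_0^{4/3}$, and likewise for $m'$ and $k_1$. If $k_0\le\tau^{3/4}$, then $\sigma_3^{1/2}\lesssim(k_0k_1\tau^{1/2}m'')^{1/2}\le k_0k_1+\tau^{1/2}m''$. Otherwise $\sigma_3^{1/2}\le m^{1/2}m'\lesssim k_0^{2/3}\cdot k_1k_0^{1/3}$.

(ii) Now $k_0\gtrsim_\eta1+e_o^{4/9}$. Hence $k_1\lesssim_\eta1$, and this implies $m'\lesssim_\eta k_1$.
\end{proof}

\section{Coincidences are rare}\label{sec:rare}

Let $L_n=R^n$ and $y_n(\omega)=x+r_n(u+4^{-n}v)$ for $\omega=(u,v)\in Q_0$. Fix an integer $0\le\varphi<W/2$. A cube of \emph{time} $j\ge0$ is a cube $Q$ of side $2^{-jW-\varphi}$ in the dyadic subdivision of $Q_0$. Its \emph{children} are its subcubes of time $j+1$. At time $j$ we write
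\[k_n=j+L_n,\qquad l_n=k_nW+\varphi .\]
Let $\av_{n,Q}g$ be the average of $g(y_n(\omega))$ over $\omega\in Q$. Let $\Omega_n(Q)$ be the union of the $O(1)$ cubes of level $l_n$ that meet $y_n(Q)$. For $g\ge0$, the number $\av_{n,Q}g$ is at most a constant times the mean of $g$ on $\Omega_n(Q)$.

In this section $x$ and $\omega$ are uniformly random, and $Q$ is the cube of time $0$ containing $\omega$. For $j\ge1$ let $\bar e_n(j)$ be the mean of $\xi_{j+L_n}$ on $\Omega_n(Q)$.

\begin{lemma}\label{l:rare}
If $R\ge R(N)$, then $\E\sum_{j\ge1}\cost(\bar e(j))\lesssim_\Lambda\varepsilon$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\Lambda$. Let $D_n$ be the cube of level $L_nW$ containing $x$. Enlarge it by a fixed factor to a cube $D_n^*$ that contains a neighbourhood of radius $r_n$ of every possible $\Omega_n(Q)$, and also contains $D^*_{n'}$ for $n'>n$. Define a measure $\mu_n$ on the integers $k>L_n$ by letting $\mu_n(k)$ be the mean of $\xi_k$ on $D_n^*$. By Lemma \ref{l:carleson} its total mass is $O(1)$.

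We will use the following \emph{averaging rule}. Consider a function of $\bar e_n(j)$ times a function of $(\bar e_{n'}(j))_{n'>n}$, both non-negative, increasing and concave. Up to a constant, its expectation given $D_n$ is at most its value with $\mu_n(j+L_{n'})$ in place of $\bar e_{n'}(j)$ for all $n'\ge n$. Indeed, first average $x$ over a cube of level $l_n$, with $\omega$ fixed. By Jensen's inequality this replaces the later entries by means at scale $2^{-l_n}$ around $x$, which do not depend on $\omega$. Meanwhile $\bar e_n(j)$ stays bounded by a mean at that scale around $y_n$. Then average over $\omega$, and finally over $x\in D_n$.

Choose an integer shift $k_*$. Call $j$ \emph{regular} if none of the base $R$ digits of $j+k_*$ in positions $1,\dots,N$ equals $R-1$. The sum in the lemma is always $O_N(1)$. So by averaging over $k_*$ we may assume that the irregular $j$ contribute at most $\varepsilon$, and we discard them. For $S\subseteq\{1,\dots,N\}$ let $\pi_S(k)$ list the digits of $k+k_*$ in the positions $S$. Adding $L_n$ to a regular $j$ increases the $n$th digit by one and changes no other. We denote this operation on digit vectors by $z\mapsto z^{n}$. Let $b_n^S(z)=\mu_n(\pi_S^{-1}(z))$ and $g(a,b)=\min(a,b)\max(a,b)^{1/2}$. We claim that
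\begin{equation}\label{e:gain}
\E\sum_{n\in S}\sum_zg\big(b_n^S(z^n),b_n^S(z)\big)\lesssim\varepsilon .
\end{equation}

As $g$ is increasing, to prove \eqref{e:gain} we may replace $D_n^*$ by the cube of side $Cr_n$ centred at $x$. Let $\Gamma_n$ be the sum of $\mu_n(A)^{3/2}$ over the fibres $A$ of $\pi_{S\cap[n,N]}$, and let $\Gamma_n'$ be the same sum for $\pi_{S\cap(n,N]}$. We have $(a+b)^{3/2}-a^{3/2}-b^{3/2}\gtrsim g(a,b)$ and $\sum g(a_i,b_i)\le g(\sum a_i,\sum b_i)$. Treating even and odd digits separately, we see that the $n$th term of \eqref{e:gain} is $O(\E(\Gamma'_n-\Gamma_n))$. Each cube of side $Cr_n$ is tiled by cubes of side $Cr_{n+1}$. So by convexity
\[\E\Gamma_n'\le\E\Gamma_{n+1}+O\Big(\sum_{L_n<k\le L_{n+1}}\int\xi_k\Big).\]
As $\E\Gamma'_N\lesssim\varepsilon$, the sum telescopes, and \eqref{e:gain} follows.

By the averaging rule, for $n\in S$ the expectation given $D_n$ of
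\begin{equation}\label{e:pairs}
\sum_{j:\,\pi_S(j)=z}\ \sum_{n'>n,\ n'\notin S}\bar e_n(j)\bar e_{n'}(j)
\end{equation}
is $O(b_n^S(z^n)b_n^S(z))$. With a random $S$, this and \eqref{e:gain} bound the contribution of $\sigma_2$.

For $\sigma_3$ take a random partition $S_0,S_1,S_2$. Let $\Pi_n(j)$ be the sum of $\bar e_{n_1}(j)\bar e_{n_2}(j)$ over $n<n_1<n_2$ with $n_i\in S_i$, and let $\Sigma(j)=\sum_{n\in S_0}\bar e_n(j)\Pi_n(j)$. Then $\Sigma\le\sigma_3$ and $\Sigma$ has mean $\sigma_3/27$, so $\Sigma^{1/2}$ has mean at least $\sigma_3^{1/2}/27$. Thus we may fix the partition and estimate $\sum_j\Sigma(j)^{1/2}$.

Write $b_n=b_n^{S_0}$, $z=\pi_{S_0}(j)$ and $\theta_n=\max_{n'>n}b_{n'}(z)^{1/2}$. Call $n\in S_0$ \emph{light} for $z$ if $b_n(z^n)<b_n(z)$, and \emph{heavy} otherwise. Then
\[\Sigma^{1/2}\le\sum_{n\text{ heavy}}(\bar e_n\Pi_n)^{1/2}+\sum_{n\text{ light}}\bar e_n\theta_n+\sum_{\substack{n_1<n_2\\ n_i\in S_i}}\frac{\bar e_{n_1}\bar e_{n_2}}{b_{n_1}(z)^{1/2}} .\]
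We sum each part over the $j$ with a given $z$.

In the first part, bound $\Pi_n$ by the product of a sum over $S_1$ and a sum over $S_2$. Then apply the averaging rule and the Cauchy--Schwarz inequality. The pair $(j+L_{n_1},j+L_{n_2})$ determines $j$, $n_1$ and $n_2$, so we get $O(b_n(z^n)^{1/2}b_n(z))$.

In the second part, average over $\omega$ first. The weak type inequality for the maximal function shows that the mean of $\theta_n$ on $D_n$ is $O(b_n(z)^{1/2})$. So we get $O(b_n(z^n)b_n(z)^{1/2})$. In both parts these are the terms of \eqref{e:gain} for $S_0$.

For the third part use \eqref{e:pairs} with $S=S_0\cup S_1$ and $n=n_1$. Both masses that occur there are at most $b_{n_1}(z)$, so we obtain the terms of \eqref{e:gain} for this $S$.
\end{proof}

\section{Finding the copy}\label{sec:proof}

We begin the proof of Theorem \ref{t:general}. By compactness it is enough to consider finite unions $E$ of closed dyadic cubes. Fix $N$ and $R$, and suppose that the theorem fails for arbitrarily large $W$, with sets $E$ depending on $W$. The notation $o(1)$ refers to $W\to\infty$, and we pass to subsequences freely.

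Let $\bV=\one_E\cdot(1,V^{\ge0})$ and $M=\lfloor W^{1/4}\rfloor$. For a cube $Q$ of time $j$, let $Q^+$ be a uniformly random child, and let $\mathcal B_n$ be generated by the value of $y_n$ at the corner of $Q^+$. The \emph{noise} of $Q$ is
\begin{align*}
\nu(Q)={}&\sum_n\sum_{|m|\le M}\frac1{|\Omega_n(Q)|}\int_{\Omega_n(Q)}|\bV_{l_n+m}-\av_{n,Q}\bV|^2\\
&+\sum_{n\ne n'}\big\|\E(\av_{n,Q^+}\bV-\av_{n,Q}\bV\mid\mathcal B_{n'})\big\|_2^2 .
\end{align*}
Let $\mathcal N(\omega)$ be the sum of $\nu(Q)$ over the cubes of all times that contain $\omega$.

\begin{claim}\label{c:noise}
We can choose $\varphi$ so that $\iint\mathcal N\,dx\,d\omega=o(1)$.
\end{claim}

\begin{proof}
We average over $\varphi$. By \eqref{e:compare} the first sum contributes $O_N(M^2/W)\|\bV\|_2^2$.

For the second sum, Plancherel's theorem in $x$ reduces us to one character of frequency $\xi\ne0$. Let $\zeta=2^{-l_n}\xi$. Up to a unimodular factor the increment is
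\[e^{2\pi i\zeta\cdot(u+4^{-n}v)}k(2^{-W}\zeta)-k(\zeta).\]
Here $(u,v)$ is uniform on $2^{-W}\Z^{2d}\cap[0,1)^{2d}$, and $k$ is the Fourier transform of the averaging kernel, so $|k(\zeta)|\lesssim1/|\zeta|$ and $|k(\zeta)-1|\lesssim|\zeta|$. Thus the increment is $O(\min(|\zeta|,1,2^W/|\zeta|))$.

Suppose that $1\le|\zeta|\le c_N2^W$. Given $u+4^{-n'}v$, each coordinate of $v$ is uniform on a progression of difference $4^{n'}2^{-W}$. Outside an event of probability $O_N(|\zeta|^{-1/2})$, these progressions span intervals of length at least $|\zeta|^{-1/2}$. Summing a geometric series then bounds the conditional expectation by $O_N(|\zeta|^{-1/2})$.

In all cases the squared norm is $O_N(2^{-s/2})$, where $s$ is the distance of $\log_2|\zeta|$ from $\{0,W\}$. Summing over $j$ and averaging over $\varphi$ gives $O_N(1/W)$.
\end{proof}

We call a cube (more precisely, a sequence of cubes indexed by $W$) \emph{quiet} if the mean of $\mathcal N$ on it is $o(1)$. If disjoint subcubes fill a fixed proportion of a quiet cube, then one of them is quiet.

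Next we define the potential. Let $\alpha=\varepsilon/N$ and $\chi(s)=4s/(4+s)$. For each time $i$ we will fix a value $\tau_i\le\eta$ of $t$, and a set $I_i$ containing all but at most two indices. For a cube $Q$ of time $j$ let
\begin{gather*}
\rho_n=\av_{n,Q}\one_E,\qquad A_n=\Big(\sum_{t\ge\tau_i}c_t\av_{n,Q}X_{i+L_n,t}\Big)_{i\ge j},\\
g_{n,j}=\alpha+\alpha|V^{\ge j+L_n}|^2+K\sum_{i\ge j:\ n\in I_i}\tau_i^{1/2}X_{i+L_n,\eta}.
\end{gather*}
Note that $A_n$ is the image of $\av_{n,Q}\bV$ under a linear contraction. For weights $\beta\in[0,\infty)^N$ let
\[\Phi(Q,\beta)=\sum_{n<n'}\frac{\beta_n\beta_{n'}\ip{A_n}{A_{n'}}}{\rho_n\rho_{n'}}+\sum_n\frac{\beta_n\chi(\av_{n,Q}g_{n,j})}{\rho_n}+100\sum_n(\sqrt{\beta_n}-1)^2,\]
and let $\Phi=\infty$ if some $\rho_n=0$.

If $\Phi\le1$, then $\frac12\le\beta_n\le2$, $\rho_n\gtrsim\alpha$ and $\av_{n,Q}g_{n,j}\le4$. Let $\Phi^-$ be obtained from $\Phi$ by deleting the coordinate $i=j$ of each $A_n$ and replacing $g_{n,j}$ by $g_{n,j+1}$. Let $q(Q)=\sum_n|\av_{n,Q}V_{k_n}|^2$. If $\Phi\le1$ and the numbers $e_n\ge0$ satisfy
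\begin{equation}\label{e:hyp}
\min(e_n,t)\le\rho_n^{-1}\av_{n,Q}X_{k_n,t}\quad\text{for all }n,t,
\end{equation}
then, with $\tau=\tau_j$ and $I=I_j$ in the definition of $\pay$,
\begin{equation}\label{e:cash}
\Phi-\Phi^-\gtrsim\pay(e)+\alpha q(Q).
\end{equation}

\begin{claim}\label{c:start}
There are a point $x$ that admits no copy, a quiet cube $Q$ of time $0$ and a choice of the $\tau_i$ and $I_i$ such that $\Phi(Q,(1,\dots,1))\le\frac14$.
\end{claim}

\begin{proof}
Choose $x$ and $Q$ at random. Let $a_n(x)$ be the density of $E$ in the cube of side $2^Wr_n$ centred at $x$. The difference $\rho_n-a_n$ is obtained from $1-\one_E$ by a multiplier of size $O(\min(2^Wr_n|\xi|,1,2^{l_n}/|\xi|))$. The squares of these bounds have bounded sum, so $\sum_n\|\rho_n-a_n\|_2^2\lesssim\varepsilon$. Together with the maximal inequality, this shows that all $\rho_n\ge\frac12$ with probability $1-O(\varepsilon)$.

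Let $\tau_0=\eta$ and let $I_0$ contain all indices. The terms with $\alpha$ have total mean $O(\varepsilon)$. The $0$th coordinates of the $A_n$ and the linear terms with $i=0$ have total mean $O_{K,\eta}(\sum_n\int\xi_{L_n})=O_{K,\eta,\Lambda}(\varepsilon)$.

For $i\ge1$ let $I_i$ omit the two largest $\bar e_n(i)$, and let $m''$ be the sum of the others. By \eqref{e:X} we have $\av_{n,Q}X_{i+L_n,t}\lesssim\bar e_n(i)$. So time $i$ contributes
\[O_K\big(\tau_i^{-1/2}\sigma_2(\bar e(i))+\tau_i^{1/2}m''\big).\]
As $\sigma_2m''\le3\sigma_3$, a suitable $\tau_i$ makes this $O_{K,\eta}(\cost(\bar e(i)))$.

For small $\varepsilon$, Lemma \ref{l:rare}, Claim \ref{c:noise} and Markov's inequality show that $Q$ is quiet and $\Phi\le\frac14$ with probability at least $\frac34$. By assumption, more than half of the points $x$ admit no copy.
\end{proof}

We fix these $x$, $\tau_i$ and $I_i$. The next claim passes through any number of steps with little activity.

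\begin{claim}\label{c:small}
There is $\delta=\delta(N)>0$ with the following property. Let $\gamma>0$ be fixed, let $Q$ be quiet, and let $\Phi(Q,\beta)+\gamma\le1$. Then some quiet $Q'\subseteq Q$ satisfies $q(Q')>\delta$ and $\Phi(Q',\beta)\le\Phi(Q,\beta)+\gamma$.
\end{claim}

\begin{proof}
Here constants may depend on $N$. Let $\phi=\Phi(Q,\beta)+\gamma$ and $\Psi=(\Phi-\phi)\prod\rho_n$. This expression is affine in each triple $(\rho_n,A_n,\chi_n)$, where $\chi_n=\chi(\av_ng_{n,j})$. So it also makes sense when some $\rho_n$ vanish, and always $\Psi\ge-1$.

Start from $Q$ and repeatedly move to a random child. Stop as soon as $\Phi>1$, $q>\delta$ or $\nu>\delta$. As $x$ admits no copy, compactness shows that every cube of sufficiently late time has some $\rho_n=0$. So the stopping time is bounded.

Consider one step from a cube $Q_1$ at which we have not stopped. Let $\bar\nu=\nu(Q_1)+\E\nu(Q_1^+)$ and $s=q(Q_1)+\nu(Q_1)\le2\delta$. By \eqref{e:cash} with $e=0$, passing from $\Phi$ to $\Phi^-$ lowers $\Psi$ by at least $cq(Q_1)$. After this, the increments of $\rho_n$ and $A_n$ are contractive images of the increment $\partial_n$ of $\av_n(\one_E,V^{>k_n})$, which has mean zero. The increment $\theta_n$ of $\chi_n$ is bounded, and $\E\theta_n\le-c\E\theta_n^2$ by strict concavity.

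Let $d_n$ be the difference of the dyadic averages of $(\one_E,V^{>k_n})$ of levels $l_n+W$ and $l_n$. Then $\|\partial_n-d_n(y_n)\|_2^2\lesssim\bar\nu$. On each cube of level $l_n$ in $\Omega_n(Q_1)$, the mean of $|d_n|^2$ is $O(\hat e)$, and \eqref{e:dom} gives
\[\min(\hat e,\eta)^{5/8}\lesssim|\E_{l_n}V_{k_n}|\lesssim s^{1/2}.\]
For small $\delta$ the mean of $|d_n|^2$ on $\Omega_n(Q_1)$ is therefore $O(s^{4/5})$. Any two of the $y_n$ have bounded joint density relative to these windows. So
\[\big\||d_n(y_n)|\,|d_{n'}(y_{n'})|\big\|_2\lesssim s^{4/5}\qquad(n\ne n').\]

Now expand the expected change of $\Psi$. Write $\|\partial\|=\sum\|\partial_n\|_2$ and $\|\theta\|=\sum\|\theta_n\|_2$.
\begin{itemize}
\item The terms with one increment add up to at most $-c\|\theta\|^2$.
\item By the second sum in the noise, those with two are $O(\bar\nu^{1/2}(\|\partial\|+\|\theta\|))$.
\item In a term with more increments, all but two are bounded, and we may assume that these two come from $\partial_n$ and $\partial_{n'}$. Keep one bounded increment, and replace $\partial_n,\partial_{n'}$ by $d_n,d_{n'}$. This gives the bound $O(\bar\nu+\bar\nu^{1/2}\|\partial\|+s^{4/5}(s^{2/5}+\bar\nu^{1/2}+\|\theta\|))$.
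\end{itemize}
For small $\delta$ the two negative contributions absorb the powers of $s$ and $\|\theta\|$, and we obtain
\[\E\Psi(Q_1^+)\le\Psi(Q_1)+O(\bar\nu+\bar\nu^{1/2}\|\partial\|).\]

Summed over all steps, $\bar\nu$ has expectation $o(1)$. By orthogonality and Lemma \ref{l:carleson}, the sum of $\|\partial\|^2$ has expectation $O(1)$. So at the stopping time $\E\Psi\le-c\gamma+o(1)$. Hence the stopping cubes with $\Psi<0$ fill a fixed proportion of $Q$, and one of them is quiet. There $\Phi<\phi\le1$ and $\nu\le\delta$, so $q>\delta$.
\end{proof}

\begin{claim}\label{c:big}
There is $\gamma_0=\gamma_0(N)>0$ with the following property. If $Q$ is quiet, $q(Q)>\delta$ and $\Phi(Q,\beta)\le\frac12$, then $\Phi(Q^+,\beta^+)\le\Phi(Q,\beta)-\gamma_0$ for some quiet child $Q^+$ and some $\beta^+$.
\end{claim}

\begin{proof}
Let $j$ be the time of $Q$. Let $C$ be a cube with a corner at the origin that is $2^{M/2}$ times larger than a child of $Q$. For $y\in\Omega_n(Q)$ define
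\[\zeta_n(y)=(\rho_n^+,A_n^+,\chi_n^+)\]
as follows. The first two entries are computed like $\rho_n$ and $A_n$ at time $j+1$, but from $\bV_{l_n+W}(y)$ instead of $\av_n\bV$. The third is $\chi$ of the average of $g_{n,j+1}(y+r_n(u+4^{-n}v))$ over $(u,v)\in C$.

\emph{Passing to the limit.} Rescale $Q$ to the unit cube, and the windows $\Omega_n(Q)$ accordingly. By Lemma \ref{l:carleson} the $A_n^+$ are bounded in $L^2$. Write them in an orthonormal basis that diagonalizes $\sum_n\int_{\Omega_n}A_n^+\otimes A_n^+$ with decreasing eigenvalues. Since pairs of the $y_n$ have bounded density, the coordinates after the $D$th contribute $O_N(D^{-1/2})$ in $L^2$ to $\ip{A_n^+}{A_{n'}^+}$ for $n\ne n'$. They also contribute $O_N(D^{-1/2})$ to the norm of the mean of $A_n^+$.

Take Young measures for coordinatewise convergence. By the preceding estimate, the inner products converge in law together with the $\zeta_n$. We may also assume that the rescaled dyadic grids converge, as do $\Phi$, $\Phi^-$, $\beta$, $\rho_n$, $\tau_j$, $I_j$, the means of the $A_n^+$ and the numbers $\av_{n,Q}X_{k_n,t}$. We use the same letters for the limits.

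By Lemma \ref{l:young}, for almost every $\omega$ we get an admissible family. On it we put
\[f_n=\rho_n^+/\rho_n,\qquad U_n=\beta_nA_n^+/\rho_n^+,\qquad\ell_n=\beta_n\chi_n^+/\rho_n^+,\]
with $U_n=\ell_n=0$ where $\rho_n^+=0$. There $A_n^+=0$, because $|A_n^+|^2/\rho_n^+$ has bounded integral.

As $Q$ is quiet, for each fixed $m$ the averages of $\bV$ on the cubes of level $l_n+m$ in $\Omega_n(Q)$ equal $\av_{n,Q}\bV+o(1)$. So $\E f_n=1$, and $\bar U_n$ is the vector appearing in $\Phi^-$, independently of $\omega$. By the concavity of $\chi$, the average over $\omega$ of
\[\bar P+100\sum(\sqrt{\beta_n}-1)^2\]
is at most $\Phi^-$. We restrict $\omega$ to the set of positive measure on which this quantity is at most $\Phi^-$.

Define $\hat e_n$ by \eqref{e:energy} from $\rho_n$, $f_n$ and $U_n/\beta_n$, and let $e_n=\hat e_n/C_1$. The bounds \eqref{e:cons} remain valid. Apply \eqref{e:dom} on the cubes of level $l_n+m$, let $W\to\infty$ using the lower semicontinuity of \eqref{e:energy}, and then let $m\to\infty$. This proves \eqref{e:hyp} for almost every $\omega$. By Fatou's lemma, \eqref{e:cash} holds in the limit:
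\[\Phi-\Phi^-\ge c\,(\pay(e)+\alpha\delta),\]
where $c>0$ is absolute. In particular, $\pay(e)\lesssim1$.

\emph{Making the step.} If $\sum e_n\le\eta$, then we keep $\beta$ and use Lemma \ref{l:step}. By Lemma \ref{l:pay}(i) the error is $O(\pay(e)/K)$.

Otherwise let $e_o$ be the largest term, put $\beta_n^+=\beta_nh_n$ and use Lemma \ref{l:one}. For $n\ne o$ we have $\E h_n\le1$ and $1-\E\sqrt{h_n}\lesssim e_n/\Lambda$. So the mean of the last sum of the potential grows by $O(\sum_{n\ne o}e_n/\Lambda)$. By \eqref{e:cons} and Lemma \ref{l:pay}(ii), the total error is $O_\eta(\Lambda^{-4/9}\pay(e))$. An outcome with $f_o>0$ and new potential below $1$ has all $\beta^+_n>0$, and hence all $f_n>0$.

We choose $K$ and $\Lambda$ so that in both cases the error is at most $c\pay(e)$. Let $\gamma_0=c\alpha\delta/4$. With positive probability all $\rho_n^+>0$, and the potential computed from the $\zeta_n$ is less than $\Phi-3\gamma_0$ for some $\beta^+$. This condition is open. We may therefore fix $\beta^+$ and a positive lower bound for the $\rho_n^+$ so that, for all large $W$, it holds for a fixed proportion of the points $\omega\in Q$.

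\emph{Returning to the children.} For all but $o(1)$ of the points $\omega$, the cube $\omega+C$ lies in $Q$ and each $\bV_{l_n+W-M}(y_n)$ is constant on it. As $Q$ is quiet, we can also require that all but $o(1)$ of $\omega+C$ is covered by children $Q^+\subseteq\omega+C$ with
\[\av_{n,Q^+}\bV=\bV_{l_n+W}(y_n(\omega))+o(1)\quad\text{for all }n.\]
By concavity, the mean of $\chi(\av_{n,Q^+}g_{n,j+1})$ over these children is at most $\chi_n^++o(1)$. So for the points $\omega$ found above, a fixed proportion of these children have $\Phi(Q^+,\beta^+)\le\Phi(Q,\beta)-\gamma_0$. By Fubini's theorem such children fill a fixed proportion of $Q$, and one of them is quiet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Start from Claim \ref{c:start}. Apply Claim \ref{c:small} with $\gamma=\min(\gamma_0/2,\frac14)$ and Claim \ref{c:big} alternately. Each round lowers $\Phi$ by at least $\gamma_0/2$. After a number of rounds that does not depend on $W$ we reach $\Phi<0$, which is a contradiction.
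\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Choose $\lambda$ so large that the matrix with columns $u/\lambda,v/\lambda,\mathbf e_3,\dots,\mathbf e_d$ lies in $\mathcal U$ for all $(u,v)$ in $Q_0=(\lambda\mathbf e_1,\lambda\mathbf e_2)+[0,1]^{2d}$. Let
\[F=\{\lambda r_n(\mathbf e_1+4^{-n}\mathbf e_2):1\le n\le N\}.\]
If $G$ is open and $|G|\le\varepsilon$, apply Theorem \ref{t:general} to the complement of the image of $G$ in $\T^d$. We get a copy of $F$ that misses $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:max}]
For an open $G\subseteq\T^d$ let $G^*$ be the set of $x$ such that $x+MF$ meets $G$ for all $M\in\mathcal U$. Assume that $0<|G|\le\varepsilon$, and take the union of $n=\lfloor\varepsilon/|G|\rfloor$ independent random translates of $G$. Theorem \ref{t:general} gives $1-(1-|G^*|)^n\le\frac12$, so $|G^*|\le1/n\le2|G|/\varepsilon$. The last bound is trivial for the other values of $|G|$. Apply it to $G=\{|f|>s\}$ and integrate over $s$.
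\end{proof}

\section{Further remarks and open problems}\label{sec:open}

\begin{remark}
The block length $W$ must be large in terms of $N$, because the directions $(1,4^{-n})$ become pairwise independent only over many digits. The ratios $r_n/r_{n+1}$ must in turn exceed $2^W$. So the first points of the pattern depend on $N$, and the proof does not pass to an infinite sequence.
\end{remark}

\begin{question}
Is there an infinite universal set in the plane? In particular, is $\{r_n(1,4^{-n}):n\ge1\}$ universal if $r_n\to0$ fast enough?
\end{question}

The second parameter $v$ is what makes the points pairwise independent within a block, in Lemma \ref{l:young} and in Claims \ref{c:noise} and \ref{c:small}. Affine copies on the line have no such parameter, and neither do similar copies in the plane.

\begin{question}
What is the answer to Question \ref{q} for $d=1$? What is it for $d=2$, if $M$ is required to be a similarity?
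\end{question}

\end{document}
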